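\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand*{\mR}{\mathbb R}
\newcommand*{\mE}{\mathbb E}
\newcommand*{\mP}{\mathbb P}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\rd}{\mathrm d}
\newcommand*{\ri}{\mathrm i}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ad}{\operatorname{ad}}
\newcommand*{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{(\alph{subsection})}

\begin{document}
\title{Stochastic order barriers and Lie brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
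\maketitle

\begin{abstract}
We determine how accurately the solution of a stochastic differential system can be approximated from $N$ Wiener integrals of its driving path. The integrands are arbitrary and may be chosen adaptively. For every smooth system with bounded derivatives, with drift and with no ellipticity or commutativity assumption, the minimal root mean-square error at the final time is asymptotic to $c\,N^{-(k+1/2)}$ with $0<c<\infty$. Here $k$ is the first integer for which some bracket $[V_i,\ad_{V_0}^kV_j]$ fails to vanish along the solution. If there is no such integer, the error decays faster than every power of $N$, and for analytic vector fields it is eventually zero. We compute $c$ in closed form for every scalar observable, and for the whole solution when there are two non-commuting noises. Without bounds on the derivatives the error can decay arbitrarily slowly, as conjectured by Yaroslavtseva. The proof reduces the problem to compressing the second Malliavin derivative of the solution, whose singularity on the diagonal is a Lie bracket.

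\medskip\noindent\textbf{Keywords:} strong approximation, order barriers, asymptotic efficiency, Lie brackets
\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the strong approximation of the Stratonovich system
\begin{equation}\label{eq:sde}
y_t=y_0+\int_0^tV_0(y_s)\,\rd s+\sum_{i=1}^d\int_0^tV_i(y_s)\circ\rd W^i_s,\qquad 0\leqslant t\leqslant1.
\end{equation}
The $V_i$ are smooth vector fields on $\mR^n$, the initial point $y_0$ is fixed, and $W$ is a standard Wiener process in $\mR^d$. We wish to compute $y_1$, or more generally an observable $F=f(y_1)$ with $f\colon\mR^n\to\mR^q$.

High order integrators for \eqref{eq:sde} come from truncating a series for the flow, such as the stochastic Taylor series or the exponential Lie series. Malham and Wiese (2009) introduced the sinh-log series and showed that, without drift, its leading remainder is smaller in mean-square than the Taylor remainder at every order. Ebrahimi-Fard \emph{et al.}\ (2012) included drift and proved optimality within a class of series. These comparisons assume that the multiple integrals in the series are available. In practice the integrals are usually assembled from increments, time integrals, or Fourier or Legendre coefficients of $W$, and this can dominate the cost (Lord, Malham and Wiese 2008). All of these ingredients are Wiener integrals $W(g)=\int_0^1g\cdot\rd W$. The complete algorithm is therefore an instance of the following procedure, which we call a \emph{Gaussian method}.
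\begin{itemize}
\item Choose an integrand $g_1$ and observe $W(g_1)$.
\item Choose $g_2$, possibly using the value just seen, and observe $W(g_2)$.
\item Continue, and decide from the observations when to stop.
\item Return any function $\hat F$ of the observations.
\end{itemize}
Let $\cE_N$ be the infimum of $\|F-\hat F\|_{L^2}$ over all Gaussian methods that make at most $N$ observations on average.

What is known about $\cE_N$? Most lower bounds concern methods restricted to point values of $W$. On a uniform grid, Clark and Cameron (1980) found the barriers of order one-half for non-commuting noise and order one for scalar noise. Newton (1991) and Castell and Gaines (1996) constructed methods with the best leading constant for that information, which are called \emph{asymptotically efficient}. M\"uller-Gronbach (2004) found the sharp constants for scalar equations and adaptively chosen points. General Wiener integrals can do much better than point values. They give order three-halves for commuting noise (Kloeden and Platen 1999; Foster, dos Reis and Strange 2024) and order three for kinetic Langevin dynamics (Foster, Lyons and Oberhauser 2021). Far less is known about their limits. Dickinson (2007) solved the problem for the double integral of a planar Wiener process, with integrands fixed in advance, and deduced that order one-half cannot be improved in general. Hofmann, M\"uller-Gronbach and Ritter (2002) treated scalar equations with the error integrated over time, where the roughness of the path itself forces order one-half.

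This leaves a basic question. Given a system, what is the best order that any Gaussian method can attain, and with what constant? We answer it as follows.
\begin{enumerate}
\item[(1)] We attach to the system and the observable a \emph{bracket index} $k\in\{0,1,\ldots,\infty\}$. When $k$ is finite we prove that $N^{k+1/2}\cE_N$ converges to a positive finite limit. So the only finite barriers are $\frac12,\frac32,\frac52,\ldots$, and each of them occurs.
\item[(2)] We evaluate the limit for every scalar observable. For two noises and even $k$ we evaluate it for vector observables too. For example, if $d=2$, $k=0$ and $F=y_1$, then
\begin{equation}\label{eq:intro}
\lim_{N\to\infty}\sqrt N\,\cE_N=\frac1\pi\int_0^1\mE\bigl|\nabla\varphi_{t,1}(y_t)\,[V_1,V_2](y_t)\bigr|\,\rd t,
\end{equation}
where $\varphi_{t,1}$ is the flow from time $t$ to time $1$.
\item[(3)] When $k=\infty$ we show that there is no barrier. If moreover $F=y_1$ and the fields are analytic, then $n$ Wiener integrals determine the solution exactly.
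\item[(4)] We prove the conjecture of Yaroslavtseva (2017) that, for smooth bounded fields with unbounded derivatives, all Gaussian methods can converge arbitrarily slowly.
\end{enumerate}

Section~\ref{sec:ideas} defines the index and reduces the problem to one about the second Malliavin derivative of $F$. Section~\ref{sec:hessian} analyses that derivative. Section~\ref{sec:main} contains the main results. Section~\ref{sec:prac} gives an explicit integrator of the optimal order and works out examples; for kinetic Langevin dynamics the barrier is $\frac72$. Section~\ref{sec:conclu} discusses the scope of the results.

\section{Principal ideas}\label{sec:ideas}

Except in Theorem~\ref{th:slow}, we make the following standing assumption. The fields $V_1,\ldots,V_d$ and the It\^o drift $\tilde V_0=V_0+\frac12\sum_i\nabla V_i\,V_i$ are smooth, with bounded derivatives of every order $\geqslant1$. The function $f$ is smooth, and it and all its derivatives have polynomial growth.

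We write $\nabla$ for spatial derivatives and $D$ for the Malliavin derivative over $H=L^2([0,1];\mR^d)$. Under the standing assumption $F$ has Malliavin derivatives of all orders in every $L^p$. We use the basic theory of flows and of $D$ as presented in Kunita (1990) and Nualart (2006). The notation $\|\cdot\|_{L^p}$ always refers to the probability space.

\subsection{Gaussian methods}

\begin{definition}[Gaussian method]
Let $\cG_0$ be generated by a random seed independent of $W$. At stage $j\geqslant1$ a Gaussian method chooses a $\cG_{j-1}$-measurable $g_j\in H$, and we set $\cG_j=\cG_{j-1}\vee\sigma(W(g_j))$. The method stops at a $(\cG_j)$-stopping time $\nu$ and returns a $\cG_\nu$-measurable $\hat F$. Its cost is $\mE\nu$, assumed finite.
\end{definition}

For a random integrand, $W(g_j)$ means the limit in probability of $\sum_l\langle g_j,\chi_l\rangle W(\chi_l)$, where $(\chi_l)$ is the Haar basis of $H$. This includes every continuous linear functional of the path.

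To see that the limit exists, let $P^{(j)}$ be the orthogonal projection onto $\{g_1,\ldots,g_j\}^\perp$. Suppose that, given $\cG_j$, the process $g\mapsto W(g)$ is Gaussian with covariance $P^{(j)}$, and that its mean is represented by a vector in the span of $g_1,\ldots,g_j$. This is true for $j=0$. The series for $W(g_{j+1})$ then converges in conditional $L^2$, and Gaussian conditioning gives the same statement for $j+1$. Since $\{\nu=j\}\in\cG_j$, the statement also holds at time $\nu$. This is the usual description of adaptive information for a Gaussian measure; see Traub, Wasilkowski and Wo\'zniakowski (1988).

We write $\cG=\cG_\nu$ and call $P=P^{(\nu)}$ the \emph{unobserved projection}. It is $\cG$-measurable, and its range has codimension at most $\nu$.

\subsection{The bracket index}

Let $\varphi_t$ be the flow of \eqref{eq:sde} and put $G=f\circ\varphi_1$, so that $F=G(y_0)$. Vector fields act on functions as derivations, and $[X,Z]=XZ-ZX$. For $Z$ in the Lie algebra generated by $V_0,\ldots,V_d$, define its pullback $Z_t$ and its \emph{response} $\lambda_Z$ by
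\[
Z_t(x)=\nabla\varphi_t(x)^{-1}Z(\varphi_t(x)),\qquad
\lambda_Z(t)=(Z_tG)(y_0)=\nabla f(y_1)\,\nabla\varphi_{t,1}(y_t)\,Z(y_t).
\]
Thus $\lambda_Z(t)\in\mR^q$ is the change in $F$ caused by an infinitesimal push along $Z$ at time $t$. We call $Z$ \emph{invisible} if, almost surely, $\lambda_Z(t)=0$ for all $t$. When $f=\id$ this just says that $Z$ vanishes along the solution. Put
\[
B_j^\ell=\ad_{V_0}^\ell V_j,\qquad\text{that is,}\qquad B_j^0=V_j,\quad B_j^{\ell+1}=[V_0,B_j^\ell].
\]

\begin{definition}[Bracket index]
The bracket index $k$ is the least $\ell\geqslant0$ such that $[V_i,B_j^\ell]$ is not invisible for some $1\leqslant i,j\leqslant d$. If there is no such $\ell$ then $k=\infty$. When $k$ is finite we set
\[
r=k+1,\qquad\rho=k+\tfrac12,\qquad A_{ij}(t)=\lambda_{[V_i,B_j^k]}(t).
\]
\end{definition}

We regard $A(t)$ as a $q$-tuple of $d\times d$ matrices. It is continuous in $t$, and by definition it is not identically zero with positive probability.

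\subsection{Reduction to the Hessian}

The Hessian $D^2F$ is a kernel on $[0,1]^2$ whose values are $q$-tuples of $d\times d$ matrices. We identify any such kernel $K$ with a $q$-tuple of Hilbert--Schmidt operators on $H$. Its norm $\|K\|$ is the square root of the integral of $|K(s,t)|^2$, and $PKP$ is formed component by component.

\begin{lemma}[Conditional chaos expansion]\label{lem:chaos}
Fix a Gaussian method. Let $F=\sum_{j\geqslant0}F_j$ be the Wiener chaos expansion of $F$ under the conditional law given $\cG$, and let $v_j=\mE(|F_j|^2\mid\cG)$. Then
\[
F_0=\mE(F\mid\cG),\qquad F_1=W\bigl(P\,\mE(DF\mid\cG)\bigr),\qquad 2v_2=\bigl\|\mE(PD^2FP\mid\cG)\bigr\|^2,
\]
and
\[
\sum_jj\,v_j=\mE\bigl(\|PDF\|^2\mid\cG\bigr),\qquad
\sum_jj(j-1)\,v_j=\mE\bigl(\|PD^2FP\|^2\mid\cG\bigr).
\]
\end{lemma}

\begin{proof}
Given $\cG$, the noise is a known element of $H$ plus an isonormal process on the range of $P$. Suppose first that $F$ is a polynomial in finitely many $W(\chi_l)$. By the chain rule, its derivatives with respect to that process are $PDF$ and $PD^2FP$. The identities are then the standard relations between derivatives and chaos expansions (Nualart 2006, Section~1.2).

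In general, approximate $F$, $DF$ and $D^2F$ simultaneously in $L^2$ using such polynomials. Each map $F\mapsto F_j$ is an $L^2$ contraction. The last two identities, applied to differences, show that the expansions also converge in the weighted norms. Hence all the identities pass to the limit.
\end{proof}

Every output $\hat F$ has mean-square error at least $\mE v_2$. On the other hand, $F_1$ consists of just $q$ further Wiener integrals, so a method can observe it and return $F_0+F_1$. Therefore
\begin{equation}\label{eq:two}
\mE|F-\hat F|^2\geqslant\tfrac12\,\mE\bigl\|\mE(PD^2FP\mid\cG)\bigr\|^2,\qquad
\mE|F-F_0-F_1|^2\leqslant\tfrac12\,\mE\|PD^2FP\|^2.
\end{equation}
We shall see that a small fraction of the observations is enough to predict the leading part of $PD^2FP$. The two bounds then agree asymptotically.

\subsection{The model kernel}

Let $k$ be finite. Let $\cA$ be the Hilbert space of square-integrable functions $\alpha$ on $[0,1]$ with values in $q$-tuples of real $d\times d$ matrices satisfying $\alpha^{\mathrm T}=(-1)^r\alpha$. For $\alpha\in\cA$ put
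\[
\kappa_\alpha(s,t)=\alpha(s)\,\frac{(t-s)^k}{k!}\,\mathbf 1_{s<t}.
\]
The leading part of the Hessian turns out to be $\kappa_A$. For any kernel $K$, the part that must survive $m$ observations is measured by
\[
\sigma_m(K)=\inf\bigl\{\|PKP\|\colon P\text{ an orthogonal projection of codimension at most }m\bigr\}.
\]
Lemma~\ref{lem:limit} shows that the deterministic limit
\begin{equation}\label{eq:theta}
\theta(\alpha)=\lim_{m\to\infty}m^\rho\,\sigma_m(\kappa_\alpha)
\end{equation}
exists. The constant we seek is a moment of $\theta(A)$.

\begin{remark}
Variance bounds of the type \eqref{eq:two} are classical; see Houdr\'e and P\'erez-Abreu (1995). The brackets $[V_i,B_j^k]$ are familiar in control theory, from the generalized Legendre--Clebsch conditions (Krener 1977) and from quadratic obstructions to controllability (Beauchard and Marbach 2018). The eigenvalue count in Lemma~\ref{lem:closed} is of the kind obtained for deterministic second variations by Agrachev (2019) and Baranzini (2023). The idea of learning a random weight on a coarse pass, and then allocating the remaining observations according to it, is used for point values by M\"uller-Gronbach (2004).
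\end{remark}

\section{The Hessian and its compressions}\label{sec:hessian}

\subsection{Bracket identities}

We need three standard facts. First, pullbacks satisfy the It\^o equation
\begin{equation}\label{eq:pull}
\rd Z_t=\Bigl([V_0,Z]_t+\tfrac12\sum_{i=1}^d[V_i,[V_i,Z]]_t\Bigr)\rd t+\sum_{i=1}^d[V_i,Z]_t\,\rd W^i_t.
\end{equation}
Second, $Z_t(y_0)$ and $\nabla Z_t(y_0)$ are bounded and $\frac12$-H\"older continuous as functions of $t$ with values in $L^p$, for every finite $p$. Indeed they are polynomials in $Z(y_t)$, $\nabla Z(y_t)$, $\nabla\varphi_t$, $(\nabla\varphi_t)^{-1}$ and $\nabla^2\varphi_t$, each of which has this property. The derivatives of $G$ at $y_0$ also lie in every $L^p$. Third,
\begin{equation}\label{eq:mall}
D_s^i\varphi_t(x)=\mathbf 1_{s<t}\,\nabla\varphi_t(x)\,(V_i)_s(x),
\end{equation}
and this formula may be differentiated in $x$. In particular $D_t^jF=\lambda_{V_j}(t)$.

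\begin{lemma}[Invisible fields]\label{lem:invisible}
If $[V_i,Z]$ is invisible for $i=1,\ldots,d$, then almost surely $\lambda_Z$ is continuously differentiable and $\lambda_Z'=\lambda_{[V_0,Z]}$. If $Z$ is invisible, then so is $[V_i,Z]$ for $i=0,\ldots,d$.
\end{lemma}

\begin{proof}
We have $\lambda_Z(t)=p\,Z_t(y_0)$, where $p=\nabla G(y_0)$. The matrix $p$ anticipates the noise, but it does not depend on $t$, and multiplication by $p$ preserves convergence in probability. By \eqref{eq:pull}, the sums of squared increments of $\lambda_Z$ over uniform partitions therefore converge in probability to
\[
\sum_{i=1}^d\int_0^1|\lambda_{[V_i,Z]}(t)|^2\,\rd t.
\]
So if $Z$ is invisible, then $[V_i,Z]$ is invisible for $i\geqslant1$.

Now assume only that $[V_i,Z]$ is invisible for $i\geqslant1$. By what we have just proved, so is $[V_i,[V_i,Z]]$. The matrix $p$ annihilates every Riemann sum for the It\^o integrals in \eqref{eq:pull} at $y_0$, and hence it annihilates the integrals. What remains is $\lambda_Z(t)=\lambda_Z(0)+\int_0^t\lambda_{[V_0,Z]}(s)\,\rd s$. Finally, if $Z$ is invisible, this identity shows that $[V_0,Z]$ is invisible.
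\end{proof}

\begin{lemma}[Regularity and symmetry]\label{lem:reg}
For every finite $\ell\leqslant k$, the function $t\mapsto D_t^jF$ is almost surely of class $C^\ell$, with $\ell$th derivative $\lambda_{B_j^\ell}$. If $k$ is finite then $A\in\cA$ almost surely.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:invisible} to $B_j^0,\ldots,B_j^{\ell-1}$. For the second, write $\equiv$ for equality modulo invisible fields and put $C_{a,b}=[B_i^a,B_j^b]$. We claim that $C_{a,\ell-a}\equiv(-1)^aC_{0,\ell}$ for $0\leqslant a\leqslant\ell\leqslant k$. This is trivial for $\ell=0$. If it holds for some $\ell<k$, then each $C_{a,\ell-a}$ is invisible. The Jacobi identity and Lemma~\ref{lem:invisible} give
\[
C_{a+1,\ell-a}+C_{a,\ell+1-a}=[V_0,C_{a,\ell-a}]\equiv0,
\]
which is the claim for $\ell+1$. Taking $a=\ell=k$ yields $-A_{ji}=(-1)^kA_{ij}$.
\end{proof}

\subsection{The singularity on the diagonal}

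For the rest of this section $k$ is finite. Divide $[0,1]$ into $M$ cells of length $h=1/M$. Let $P_M$ be the projection onto the orthogonal complement of the functions in $H$ that are polynomials of degree at most $k$ on each cell. Its codimension is $drM$.

\begin{lemma}[Leading part of the Hessian]\label{lem:lead}
For every $\alpha\in\cA$ we have $\|P_M\kappa_\alpha P_M\|\leqslant M^{-\rho}\|\alpha\|$. Moreover
\[
\mE\bigl\|P_M(D^2F-\kappa_A)P_M\bigr\|^2\leqslant CM^{-2\rho-1}.
\]
\end{lemma}

\begin{proof}
For fixed $s$, the function $t\mapsto(t-s)^k\mathbf 1_{s<t}$ is a polynomial of degree at most $k$ on every cell except the one containing $s$. On that cell its square has integral at most $h^{2k+1}$. Integrating over $s$ gives the first bound.

For the second bound, fix $i,j$ and write $U=V_i$ and $Z=B_j^k$. By \eqref{eq:mall} we have $D_s^i\nabla G=\nabla(U_sG)$. For $s<t$ we also have $D_s^i\nabla\varphi_t=U_s(\nabla\varphi_t)+\nabla\varphi_t\,\nabla U_s$. Substituting this in the definition of $Z_t$ gives $D_s^iZ_t=\mathbf 1_{s<t}[U_s,Z_t]$. Hence, with everything evaluated at $y_0$,
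\[
D_s^i\lambda_Z(t)=Z_tU_sG+\mathbf 1_{s<t}\,[U_s,Z_t]G.
\]
Pullback preserves brackets, so $[U_s,Z_s]G=A_{ij}(s)$. We may therefore write
\begin{equation}\label{eq:jump}
D_s^i\lambda_Z(t)=\mathbf 1_{s<t}\,A_{ij}(s)+L(s,t),\qquad
L(s,t)=Z_tU_sG+[U_s,Z_{s\vee t}-Z_s]G.
\end{equation}
By Lemma~\ref{lem:reg}, $D_t^jF$ is the $k$-fold integral of $\lambda_Z$ plus a polynomial in $t$ of degree less than $k$. Apply $D_s^i$ to this identity. The first term in \eqref{eq:jump} integrates to the $(i,j)$ entry of $\kappa_A$. So the $(i,j)$ entry $R$ of $D^2F-\kappa_A$ is the $k$-fold integral of $L$ in $t$, plus a polynomial in $t$ of degree less than $k$ with coefficients depending on $s$.

Consider a product of two cells with lower left corner $(s_0,t_0)$, and put
\[
\Delta(s,t)=L(s,t)-L(s_0,t)-L(s,t_0)+L(s_0,t_0).
\]
On this square, $R$ is the sum of three terms: the $k$-fold integral of $\Delta$ in $t$ from $t_0$, a function of $t$ alone, and a polynomial in $t$ of degree at most $k$. The projection in $s$ removes the second term and the projection in $t$ removes the third. The square thus contributes at most $h^{2k}\iint|\Delta|^2$ to the squared norm we are estimating.

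The function $L$ is $\frac12$-H\"older with values in $L^2$, so $\mE|\Delta|^2\leqslant Ch$ on the $M$ diagonal squares. On any other square, either $s\leqslant t$ throughout or $s\geqslant t$ throughout. There $L$ is a function of $s$ alone plus finitely many products $c\,a(s)b(t)$. Here $c$ is a derivative of $G$, and $a$ and $b$ are entries of pullbacks or of their first derivatives. The rectangular increment of such a product is $c\,(a(s)-a(s_0))(b(t)-b(t_0))$, so H\"older's inequality gives $\mE|\Delta|^2\leqslant Ch^2$. Summing over the squares, we obtain
\[
Ch^{2k}\,h^2\,(Mh+M^2h^2)=2Ch^{2k+2}.\qedhere
\]
\end{proof}

\subsection{Compression asymptotics}

Shrinking the range of $P$ cannot increase $\|PKP\|$. Intersecting two subspaces therefore gives
\begin{equation}\label{eq:subadd}
\sigma_{m+m'}(K+K')\leqslant\sigma_m(K)+\sigma_{m'}(K').
\end{equation}
In the same way, if $K=P_M\kappa_\alpha P_M$ is regarded as acting on the range of $P_M$, then
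\begin{equation}\label{eq:sandwich}
\sigma_{m+drM}(\kappa_\alpha)\leqslant\sigma_m(K)\leqslant\sigma_m(\kappa_\alpha).
\end{equation}

\begin{lemma}[Existence of the limit]\label{lem:limit}
The limit \eqref{eq:theta} exists for every $\alpha\in\cA$. The function $\theta$ is continuous on $\cA$, and $\theta(\alpha)\leqslant C\|\alpha\|$.
\end{lemma}

\begin{proof}
Let $\theta^+$ and $\theta^-$ denote the upper and lower limits in \eqref{eq:theta}. Lemma~\ref{lem:lead} gives $\sigma_m(\kappa_\alpha)\leqslant Cm^{-\rho}\|\alpha\|$ for $m\geqslant dr$, so $\theta^\pm(\alpha)\leqslant C\|\alpha\|$. Using \eqref{eq:subadd} with $m'=\lceil\epsilon m\rceil$, we find for every $\epsilon>0$ that
\[
\theta^\pm(\alpha)\leqslant(1+\epsilon)^\rho\bigl(\theta^\pm(\alpha')+C\epsilon^{-\rho}\|\alpha-\alpha'\|\bigr).
\]
Hence $\theta^+$ and $\theta^-$ are continuous. It is enough to show that they agree when $\alpha$ is constant on each of $M$ equal cells.

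For such an $\alpha$, the kernel $K=P_M\kappa_\alpha P_M$ is block diagonal, with one block for each cell. After rescaling its cell to $[0,1]$, a block is $M^{-r}$ times an operator that depends only on the value of $\alpha$ there. Now divide every cell into $\ell$ equal parts. Then $P_{\ell M}\kappa_\alpha P_{\ell M}$ is orthogonally equivalent to the direct sum of $\ell$ copies of $\ell^{-r}K$. Compressing each copy separately, and using \eqref{eq:sandwich}, we get
\[
\sigma_{\ell(m+drM)}(\kappa_\alpha)\leqslant\ell^{1/2-r}\sigma_m(K)\leqslant\ell^{-\rho}\sigma_m(\kappa_\alpha).
\]
Let $\ell\to\infty$. Since $\sigma_m$ is non-increasing in $m$, this gives $\theta^+(\alpha)\leqslant(m+drM)^\rho\sigma_m(\kappa_\alpha)$ for every $m$. The lower limit of the right side is $\theta^-(\alpha)$.
\end{proof}

For a self-adjoint Hilbert--Schmidt operator $K$, let $\mu_1^\pm\geqslant\mu_2^\pm\geqslant\cdots$ be the positive eigenvalues of $\pm K$. We continue the list with zeros if it is finite. One observation can remove one eigenvalue of each sign, and no more.

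\begin{lemma}[Optimal compression]\label{lem:pair}
For such an operator,
\[
\sigma_m(K)^2=\sum_{j>m}\bigl((\mu_j^+)^2+(\mu_j^-)^2\bigr).
\]
\end{lemma}

\begin{proof}
If $P$ has codimension at most $m$, the min-max principle gives $\mu_j^\pm(PKP)\geqslant\mu_{j+m}^\pm(K)$. This proves the lower bound.

For the upper bound, let $u_j^\pm$ be orthonormal eigenvectors. Let $P$ remove the directions
\[
(\mu_j^+)^{1/2}u_j^++(\mu_j^-)^{1/2}u_j^-,\qquad j\leqslant m,
\]
where a term with zero eigenvalue is omitted. The planes spanned by the pairs $u_j^\pm$ are mutually orthogonal and invariant under $K$. What remains of the $j$th plane is the line through $(\mu_j^-)^{1/2}u_j^+-(\mu_j^+)^{1/2}u_j^-$, on which the quadratic form of $K$ vanishes. So only the eigenvalues with $j>m$ contribute to $\|PKP\|$.
\end{proof}

When $q=1$ the matrix $\ri^r\alpha(t)$ is Hermitian. We write $(\cdot)_+$ and $(\cdot)_-$ for its positive and negative parts, both taken non-negative.

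\begin{lemma}[Closed forms]\label{lem:closed}
If $q=1$, then
\begin{equation}\label{eq:closed}
\theta(\alpha)^2=\frac{a_+^{2r}+a_-^{2r}}{2k+1},\qquad
a_\pm=a_\pm(\alpha)=\frac1\pi\int_0^1\tr\bigl[(\ri^r\alpha(t))_\pm^{1/r}\bigr]\,\rd t.
\end{equation}
If $d=2$ and $k$ is even, the formula for $\theta$ holds for every $q$ with
\[
a_+=a_-=\frac1\pi\int_0^1|\alpha_{12}(t)|^{1/r}\,\rd t.
\]
In all cases $\theta(\alpha)>0$ when $\alpha\neq0$.
\end{lemma}

\begin{proof}
Both sides of each formula are continuous on $\cA$. We may therefore take $\alpha$ constant on $M$ equal cells and, by \eqref{eq:sandwich}, work with $K=P_M\kappa_\alpha P_M$. On a diagonal square, $\kappa_\alpha$ differs from its adjoint kernel by the polynomial $\alpha\,(t-s)^k/k!$. Hence every component of $K$ is self-adjoint.

Let $q=1$, and complexify. For a non-zero integer $\ell$,
\[
\int_s^1\frac{(t-s)^k}{k!}\,\mathrm e^{2\pi\ri\ell t}\,\rd t=\frac{\ri^r}{(2\pi\ell)^r}\,\mathrm e^{2\pi\ri\ell s}+\text{a polynomial in $s$ of degree at most $k$}.
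\]
Each block of $K$ is thus a finite rank perturbation of a self-adjoint Fourier multiplier. That multiplier has eigenvalues $\mu\,(h/2\pi\ell)^r$, where $\ell\neq0$ and $\mu$ runs over the eigenvalues of $\ri^r\alpha$ on the cell. If $r$ is odd, the $\mu$ are symmetric about zero. So for either parity of $r$, the number of eigenvalues of the multiplier above $x>0$ is $x^{-1/r}(h/\pi)\sum_{\mu>0}\mu^{1/r}+O(1)$, and similarly below $-x$.

A self-adjoint perturbation changes these counts by at most its rank. Summing over the cells, $\pm K$ has $a_\pm x^{-1/r}+O(1)$ eigenvalues above $x$. It follows that $j^r\mu_j^\pm\to a_\pm^r$, and Lemma~\ref{lem:pair} gives \eqref{eq:closed}. For general $q$, the value $\theta(\alpha)$ is at least the value for any one component of $\alpha$. This proves positivity.

Now let $d=2$ and let $k$ be even. Then $\alpha$ is antisymmetric, and on cell $a$ it is determined by the vector $w_a=\alpha_{12}\in\mR^q$. The components of $K$ have the form $K_l=\bigoplus_aw_a^lS_a$, with $S_a$ self-adjoint. Changing the sign of the second coordinate of $\mR^2$ conjugates $S_a$ to $-S_a$, so $S_a$ has symmetric spectrum. Let $\bar K=\bigoplus_a|w_a|S_a$. We show that $\sigma_m(K)=\sigma_m(\bar K)$, which reduces the claim to the case $q=1$.

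In the construction of Lemma~\ref{lem:pair} for $\bar K$, we can take $u_j^+$ and $u_j^-$ in the same cell. Then $P$ is block diagonal and $\|PKP\|=\|P\bar KP\|$. Hence $\sigma_m(K)\leqslant\sigma_m(\bar K)$.

For the converse, choose real symmetric matrices $\Gamma_1,\ldots,\Gamma_q$, of some size $b$, which anticommute and have square $I$. Tensor products of the two real Pauli matrices provide them. The matrix $\sum_lw_a^l\Gamma_l$ has square $|w_a|^2I$. So $\hat K=\sum_lK_l\otimes\Gamma_l$ has the eigenvalues of $\bar K$, each repeated $b$ times. If $P$ has codimension at most $m$, then $P\otimes I$ has codimension at most $bm$, and Lemma~\ref{lem:pair} gives
\[
b\,\|PKP\|^2=\|(P\otimes I)\hat K(P\otimes I)\|^2\geqslant\sigma_{bm}(\hat K)^2=b\,\sigma_m(\bar K)^2.\qedhere
\]
\end{proof}

\section{The bracket index determines the minimal error}\label{sec:main}

\begin{theorem}\label{th:main}
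Under the standing assumption, let $k$ be the bracket index of the system \eqref{eq:sde} and the observable $f$.

(i) If $k$ is finite, then
\[
\lim_{N\to\infty}N^{k+1/2}\,\cE_N=c_*:=\frac1{\sqrt2}\Bigl(\mE\,\theta(A)^{1/(k+1)}\Bigr)^{k+1},\qquad0<c_*<\infty.
\]
For a scalar observable, with $a_\pm=a_\pm(A)$ as in \eqref{eq:closed},
\[
c_*=\frac1{\sqrt{4k+2}}\Bigl(\mE\bigl(a_+^{2k+2}+a_-^{2k+2}\bigr)^{1/(2k+2)}\Bigr)^{k+1}.
\]
For $d=2$, even $k$ and any $q$,
\[
c_*=\frac1{\sqrt{2k+1}}\Bigl(\frac1\pi\int_0^1\mE|A_{12}(t)|^{1/(k+1)}\,\rd t\Bigr)^{k+1}.
\]

(ii) For every finite $\ell\leqslant k$, error $O(N^{-\ell-1/2})$ is attained with at most $N$ integrands fixed in advance. In particular, if $k=\infty$ then $\cE_N$ decays faster than every power of $N$.
\end{theorem}

\begin{proof}
Suppose $k$ is finite. The closed forms for $c_*$, and the inequalities $0<c_*<\infty$, follow from Lemmas~\ref{lem:limit} and~\ref{lem:closed}. We prove the limit in three steps.

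\emph{Preliminary observations.} Random elements of $\cA$ that take finitely many values, and depend on finitely many $W(\chi_l)$, are dense in $L^2(\mP;\cA)$. Take a sequence of them converging to $A$, and repeat each term sufficiently many times. This gives finitely valued $\alpha_N$, depending on $o(N)$ fixed Haar coefficients, such that $\mE\|A-\alpha_N\|^2\to0$ and
\begin{equation}\label{eq:unif}
\sup_{m\geqslant\sqrt N}\bigl|m^\rho\sigma_m(\kappa_{\alpha_N})-\theta(\alpha_N)\bigr|\to0
\end{equation}
uniformly over the values of $\alpha_N$. By Lemma~\ref{lem:limit}, $\theta(\alpha_N)\to\theta(A)$ in $L^2$.

Fix $\epsilon>0$ and let $M=\lceil\epsilon N\rceil$. The \emph{preliminary observations} consist of those Haar coefficients, together with the Wiener integrals of a basis of the kernel of $P_M$. Their number is $N_0=dr\epsilon N+o(N)$. For any method that includes them, $\alpha_N$ is $\cG$-measurable and the range of $P$ lies in the range of $P_M$. Both parts of Lemma~\ref{lem:lead} then give
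\begin{equation}\label{eq:small}
\mE\|P(D^2F-\kappa_{\alpha_N})P\|^2\leqslant CM^{-2\rho-1}+2M^{-2\rho}\,\mE\|A-\alpha_N\|^2=o(N^{-2\rho}),
\end{equation}
uniformly over such methods.

\emph{Lower bound.} Take any method with $\mE\nu\leqslant N$. Make the preliminary observations first and then run the method unchanged. This enlarges $\cG$ and does not alter $\hat F$. The unobserved projection has codimension at most $m=\nu+N_0$, and $m\geqslant\epsilon N$. Lemma~\ref{lem:chaos} and the triangle inequality give
\[
\sqrt{2v_2}\geqslant\sigma_m(\kappa_{\alpha_N})-\bigl\|\mE\bigl(P(D^2F-\kappa_{\alpha_N})P\mid\cG\bigr)\bigr\|.
\]
By \eqref{eq:unif} and \eqref{eq:small},
\begin{equation}\label{eq:v2}
\sqrt{2v_2}\geqslant\theta(A)\,m^{-\rho}-Y_N,\qquad\|Y_N\|_{L^2}=o(N^{-\rho}),
\end{equation}
again uniformly over methods. Since $1/(2r)+\rho/r=1$, H\"older's inequality yields
\[
\mE\,\theta(A)^{1/r}\leqslant\bigl\|\theta(A)\,m^{-\rho}\bigr\|_{L^2}^{1/r}\,(\mE m)^{\rho/r}.
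\]
Combining these bounds with $\mE|F-\hat F|^2\geqslant\mE v_2$, we get
\[
\|F-\hat F\|_{L^2}\geqslant c_*\,(N+N_0)^{-\rho}-o(N^{-\rho}).
\]
Thus $\liminf N^\rho\cE_N\geqslant c_*(1+dr\epsilon)^{-\rho}$, and we let $\epsilon\to0$.

\emph{Upper bound.} Make the preliminary observations, which reveal $\alpha_N$. Put
\[
\gamma=\theta(\alpha_N)^{1/r}+\epsilon,\qquad m=\lceil N\gamma/\mE\gamma\rceil.
\]
Since $\mE\gamma$ is bounded, $m$ is at least a fixed positive multiple of $N$. For each of the finitely many values of $\alpha_N$, choose a projection $P'$ of codimension at most $m$ such that
\[
\|P'\kappa_{\alpha_N}P'\|\leqslant\sigma_m(\kappa_{\alpha_N})+N^{-r}.
\]
Observe the Wiener integrals of a basis of the kernel of $P'$. Let $\cG$ and $P$ describe the information at this stage. By \eqref{eq:unif}, and because $r-\rho=\frac12$,
\[
\|P\kappa_{\alpha_N}P\|\leqslant\gamma^rm^{-\rho}+o(N^{-\rho})\leqslant\gamma^{1/2}(\mE\gamma)^\rho N^{-\rho}+o(N^{-\rho}).
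\]
Finally, observe the $q$ components of $F_1$ and return $F_0+F_1$. By \eqref{eq:two} and \eqref{eq:small}, the error is at most
\[
2^{-1/2}(\mE\gamma)^rN^{-\rho}+o(N^{-\rho}).
\]
The cost is at most $N+N_0+q+1$. As $\cE_N$ is non-increasing in $N$, it follows that
\[
\limsup_{N\to\infty}N^\rho\cE_N\leqslant2^{-1/2}(1+dr\epsilon)^\rho\bigl(\mE\,\theta(A)^{1/r}+\epsilon\bigr)^r.
\]
Letting $\epsilon\to0$ completes the proof of (i).

For (ii), observe the Wiener integrals of a basis of the piecewise polynomials of degree at most $\ell$ on $M$ equal cells, and return $F_0$. This takes $d(\ell+1)M$ observations. Consider a cell with left endpoint $t_0$. By Lemma~\ref{lem:reg}, $D_t^jF$ differs there from its Taylor polynomial of degree $\ell$ by the $\ell$-fold integral of $\lambda_{B_j^\ell}-\lambda_{B_j^\ell}(t_0)$. This difference is $O(h^{\ell+1/2})$ in $L^2$. Lemma~\ref{lem:chaos} now gives
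\[
\mE|F-F_0|^2\leqslant\mE\|PDF\|^2\leqslant Ch^{2\ell+1}.\qedhere
\]
\end{proof}

\begin{remark}
If we require $\nu\leqslant N$ on every path, the same proof applies with $m=N$ in the upper bound and without H\"older's inequality in the lower bound. The limit is then $\|\theta(A)\|_{L^2}/\sqrt2$.
\end{remark}

The barrier is not caused by rare paths, and it does not depend on measuring the error in mean-square.

\begin{corollary}\label{cor:prob}
Let $k$ be finite. If $\hat F_N$ are Gaussian methods of cost at most $N$, and $\eta_N\to0$, then
\[
\mP\bigl(|F-\hat F_N|\leqslant\eta_NN^{-k-1/2}\text{ and }A\neq0\bigr)\to0.
\]
\end{corollary}

\begin{proof}
Add the preliminary observations with $\epsilon=1$. Lemma~\ref{lem:chaos} and \eqref{eq:small} give
\[
\sum_{j\geqslant3}\mE v_j\leqslant\mE\bigl\|PD^2FP-\mE(PD^2FP\mid\cG)\bigr\|^2\leqslant\mE\|P(D^2F-\kappa_{\alpha_N})P\|^2=o(N^{-2\rho}).
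\]
So $F-\hat F_N$ differs by $o(N^{-\rho})$ in $L^2$ from $X=F_0+F_1+F_2-\hat F_N$. Given $\cG$, the variable $X$ is a Gaussian polynomial of degree at most two, with second moment at least $v_2$. The inequality of Carbery and Wright (2001) states that such a polynomial is smaller than $\eta$ times its root mean-square with probability at most $C\eta^{1/2}$, whatever the number of variables. Hence $\mP(|X|<\eta\sqrt{v_2})\leqslant C\eta^{1/2}$ for all $\eta>0$.

On $\{A\neq0\}$ we have $\theta(A)>0$, and $m/N$ is bounded in probability. By \eqref{eq:v2}, $(N^\rho\sqrt{v_2})^{-1}$ is bounded in probability on that event. The same is then true of $(N^\rho|X|)^{-1}$, and the claim follows.
\end{proof}

For analytic systems nothing lies between a finite barrier and exact solvability.

\begin{corollary}\label{cor:analytic}
Suppose that $f=\id$ and the vector fields are real analytic. Then $k=\infty$ if and only if $y_1$ is almost surely a function of $n$ Wiener integrals with deterministic integrands.
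\end{corollary}

\begin{proof}
If $y_1$ is such a function, then $k=\infty$ by Theorem~\ref{th:main}(i). Conversely, let $k=\infty$ and put $u_j(t)=(V_j)_t(y_0)$. Since $\nabla\varphi_1(y_0)$ is invertible, Lemma~\ref{lem:reg} shows that $u_j$ is smooth, with
\[
u_j^{(\ell)}(t)=\nabla\varphi_t(y_0)^{-1}B_j^\ell(y_t).
\]
The fields extend holomorphically to a neighbourhood of any compact set. Applying Cauchy's estimate on $\ell$ nested neighbourhoods gives $|B_j^\ell|\leqslant C^{\ell+1}\ell!$ on that set. Each sample path is compact, so $u_j$ is almost surely real analytic on $[0,1]$. Its derivatives at $0$ are the deterministic vectors $B_j^\ell(y_0)$. Hence $u_j$ is deterministic.

Let $g^l\in H$ have components $u_1^l,\ldots,u_d^l$, for $l=1,\ldots,n$. By \eqref{eq:mall}, every component of $Dy_1$ lies in the span of the $g^l$. After observing $W(g^1),\ldots,W(g^n)$ we therefore have $PDy_1=0$. Lemma~\ref{lem:chaos} gives $y_1=\mE(y_1\mid\cG)$.
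\end{proof}

Some control of the derivatives is necessary in Theorem~\ref{th:main}. Jentzen, M\"uller-Gronbach and Yaroslavtseva (2016) built smooth bounded systems for which methods using fixed point values of $W$ converge arbitrarily slowly. Yaroslavtseva (2017) extended this to adaptive point values and conjectured it for adaptive linear functionals. She noted that those systems cannot serve, because two Wiener integrals solve them exactly. We keep their device of a rapidly oscillating output, and feed it a quadratic functional of infinite rank.

\begin{theorem}\label{th:slow}
Let $\delta_N>0$ and $\delta_N\to0$. There is a system \eqref{eq:sde} on $\mR^6$, with $d=1$ and smooth bounded vector fields, with the following property. For all large $N$, every Gaussian method of cost at most $N$ satisfies $\mE|y_1-\hat y|\geqslant\delta_N$.
\end{theorem}

\begin{proof}
Choose non-zero smooth functions $\beta_1,\beta_2,\beta_3\geqslant0$, supported in $(0,\frac13)$, $(\frac13,\frac23)$ and $(\frac23,1)$ respectively, with $\int\beta_2^2=\int\beta_3=1$. Choose $R$ with $\mP(\sup_{t\leqslant1/3}|W_t|>R)\leqslant\frac1{16}$. Let $\phi$ be smooth and bounded, with $\phi(x)=x^2$ for $|x|\leqslant R$. For a smooth real function $\psi$ to be chosen, consider the system started at zero,
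\[
\rd\tau=\rd t,\quad\rd x=\rd W,\quad\rd z=\beta_1(\tau)\phi(x)\,\rd t,\quad\rd u=\beta_2(\tau)\,\rd W,\quad
\rd w=\beta_3(\tau)\,\mathrm e^{\ri\psi(u)z}\,\rd t,
\]
where $w\in\mathbb C=\mR^2$. Its It\^o and Stratonovich forms coincide. We have $w_1=\mathrm e^{\ri\psi(U)z_1}$, where $U=W(\beta_2)$ is standard normal. Put $Q=\int_0^1\beta_1(t)W_t^2\,\rd t$. The event $\{z_1\neq Q\}$ is independent of $U$ and has probability at most $\frac1{16}$. The Hessian $K=D^2Q$ has the deterministic kernel $2\int_{s\vee t}^1\beta_1$. It is non-negative and of infinite rank, so its eigenvalues satisfy $\mu_j^+>0$ for all $j$.

For large $N$ define $u_N$ by $\mP(U\geqslant u_N)=8\delta_N$, and let $m_N=\lceil N/(2\delta_N)\rceil$. Since $u_N\to\infty$, there is a smooth $\psi$ such that $\psi(u)\geqslant4/\mu^+_{m_N+2}$ whenever $u\geqslant u_N$.

Take a method with $\mE\nu\leqslant N$ and let it observe $U$ as well. By Markov's inequality, the event $E=\{U\geqslant u_N,\ \nu\leqslant m_N\}\in\cG$ has probability at least $6\delta_N$. On $E$, the operator $PKP$ has an eigenvalue $\mu\geqslant\mu^+_{m_N+2}$. Given $\cG$, we can therefore write $Q=\frac12\mu\zeta^2+b\zeta+Q'$, where $b$ is a constant and $\zeta$ is standard normal and independent of $Q'$. So $X=\mathrm e^{\ri\psi(U)Q}$ satisfies
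\[
|\mE(X\mid\cG)|\leqslant\bigl(1+\psi(U)^2\mu^2\bigr)^{-1/4}\leqslant\tfrac12\qquad\text{on }E.
\]
Let $X'$ be a conditionally independent copy of $X$. Since $|X-X'|\leqslant2$, any $\cG$-measurable $\hat w$ satisfies, on $E$,
\[
\mE(|X-\hat w|\mid\cG)\geqslant\tfrac12\mE(|X-X'|\mid\cG)\geqslant\tfrac14\mE(|X-X'|^2\mid\cG)\geqslant\tfrac38.
\]
Consequently
\[
\mE|w_1-\hat w|\geqslant\tfrac38\,\mP(E)-2\,\mP(U\geqslant u_N,\ z_1\neq Q)\geqslant\tfrac94\delta_N-\delta_N\geqslant\delta_N.\qedhere
\]
\end{proof}

\section{Practical implementation}\label{sec:prac}

\subsection{An integrator of optimal order}

Theorem~\ref{th:main} counts observations, and the method in its proof uses conditional expectations of $F$. For the solution itself, the optimal order is also attained with an amount of arithmetic proportional to $N$. We use the familiar device of replacing multiple integrals by their conditional expectations (Gaines and Lyons 1997; Foster, Lyons and Oberhauser 2020).

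Let $f=\id$, let $k$ be finite, and put $t_a=ah$ with $h=1/M$. On the step $[t_a,t_{a+1}]$, let $\xi_a$ consist of the integrals against each $\rd W^i$ of the orthonormal Legendre polynomials of degree at most $k$. These are $d(k+1)$ independent standard normal variables.

For a word $w$ over $\{0,\ldots,d\}$, let $I_w$ be the multiple It\^o integral over the step and let $c_w$ be its coefficient in the It\^o--Taylor expansion (Kloeden and Platen 1999, Chapter~5). Give the letter $0$ weight one and every other letter weight one-half. Let $\mathbb W$ be the set of words with at least two letters and total weight at most $k+1$. Each $\mE(I_w\mid\xi_a)$ is a power of $h$ times a fixed polynomial in $\xi_a$, which is found once by projecting the kernel of $I_w$.

Let $\Pi$ be the nearest point projection onto the ball of radius $h^{-\eta}$ about the origin. The derivatives of the $c_w$ have polynomial growth. We can therefore fix $\eta>0$ so that $c_w\circ\Pi$ has Lipschitz constant $O(h^{-1/2})$ for all $w\in\mathbb W$. The integrator is $\hat y_0=y_0$ and $\hat y_{a+1}=\hat y_a+\Psi_a(\hat y_a)$, where
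\[
\Psi_a(x)=h\tilde V_0(x)+\sum_{i=1}^dV_i(x)\bigl(W^i_{t_{a+1}}-W^i_{t_a}\bigr)+\sum_{w\in\mathbb W}\mE(I_w\mid\xi_a)\,c_w(\Pi x).
\]

\begin{theorem}\label{th:scheme}
This integrator satisfies $\max_{a\leqslant M}\|y_{t_a}-\hat y_a\|_{L^2}\leqslant Ch^{k+1/2}$.
\end{theorem}

\begin{proof}
Let $\cF_a$ be generated by $W$ up to time $t_a$, and put $\bar y=\mE(y_{t_{a+1}}\mid\cF_a,\xi_a)$. Split the local error as
\[
\delta_a=y_{t_{a+1}}-y_{t_a}-\Psi_a(y_{t_a})=(y_{t_{a+1}}-\bar y)+\bigl(\bar y-y_{t_a}-\Psi_a(y_{t_a})\bigr).
\]
The first term has mean zero given $\cF_a$. For $t$ in the step, $D_t^jy_{t_{a+1}}=\nabla\varphi_{t_{a+1}}(y_0)\,(V_j)_t(y_0)$. As in the proof of Theorem~\ref{th:main}(ii), this is within $O(h^{k+1/2})$ in $L^2$ of a polynomial in $t$ of degree at most $k$. Integrating over the step, the Gaussian Poincar\'e inequality shows that the first term is $O(h^{k+1})$ in $L^2$.

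Apart from the effect of $\Pi$, the second term is a conditional expectation of the It\^o--Taylor remainder. That remainder involves only words of weight at least $k+\frac32$, so it is $O(h^{k+3/2})$ in $L^2$. The effect of $\Pi$ is smaller than any power of $h$, because $y_{t_a}$ has moments of all orders, uniformly in $a$. Thus
\[
\|\delta_a\|_{L^2}\leqslant Ch^{k+1},\qquad\|\mE(\delta_a\mid\cF_a)\|_{L^2}\leqslant Ch^{k+3/2}.
\]

Put $e_a=y_{t_a}-\hat y_a$ and $\Delta_a=\Psi_a(y_{t_a})-\Psi_a(\hat y_a)$. For $w\in\mathbb W$ we have $\|I_w\|_{L^2}=O(h)$ and $\mE I_w=O(h^2)$. By the choice of $\eta$,
\[
\mE(|\Delta_a|^2\mid\cF_a)\leqslant Ch|e_a|^2,\qquad|\mE(\Delta_a\mid\cF_a)|\leqslant Ch|e_a|.
\]
Squaring $e_{a+1}=e_a+\Delta_a+\delta_a$, we obtain
\[
\mE|e_{a+1}|^2\leqslant(1+Ch)\,\mE|e_a|^2+h^{-1}\|\mE(\delta_a\mid\cF_a)\|_{L^2}^2+2\|\delta_a\|_{L^2}^2
\leqslant(1+Ch)\,\mE|e_a|^2+Ch^{2k+2}.
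\]
The discrete Gronwall inequality completes the proof.
\end{proof}

\subsection{Examples}

In each example $f=\id$.

\smallskip\emph{Two non-commuting noises.} If $d=2$ and $[V_1,V_2]$ does not vanish along the solution, then $k=0$ and Theorem~\ref{th:main} gives \eqref{eq:intro}, for any drift. This covers the linear test systems of Malham and Wiese (2009).

For the system generating L\'evy area, the bracket is a constant unit vector which the flow preserves. Hence $\cE_N^2\sim1/(\pi^2N)$. With $N$ scalar Gaussian variables, uniform increments give mean-square error asymptotic to $1/(2N)$, and the Fourier expansion gives $2/(\pi^2N)$ (see Foster and Habermann 2023). Here an optimal method is easy to describe. Observe $W_1^1$, $W_1^2$ and the first $N-3$ Karhunen--Lo\`eve coefficients of $W^1$, and let $\hat W^1$ be the truncated expansion. Then observe the single integral $\int\hat W^1\rd W^2$ and use it in place of $\int W^1\rd W^2$. The mean-square error is $\mE\int|W^1-\hat W^1|^2\,\rd t\sim1/(\pi^2N)$.

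\smallskip\emph{One noise.} When $d=1$, Lemma~\ref{lem:reg} forces a finite $k$ to be odd. The only possible barriers are then $\frac32,\frac72,\frac{11}2,\ldots$. For the scalar equation $\rd y=b(y)\,\rd t+\rd W$ we have $[V_1,[V_0,V_1]]=-b''\partial_y$. Unless $b$ is affine, $k=1$ and
\[
\cE_N\sim\frac{\bigl(\mE(a_+^4+a_-^4)^{1/4}\bigr)^2}{\sqrt6\;N^{3/2}},\qquad
a_\pm=\frac1\pi\int_0^1\bigl(b''(y_t)\bigr)_\pm^{1/2}\exp\Bigl(\frac12\int_t^1b'(y_s)\,\rd s\Bigr)\rd t.
\]
Thus no Gaussian method improves on the order of the classical order three-halves schemes for any nonlinear equation of this form.

\smallskip\emph{Kinetic Langevin dynamics.} Consider
\[
\rd x=v\,\rd t,\qquad\rd v=-\bigl(\nabla U(x)+\gamma v\bigr)\rd t+\sigma\,\rd W,
\]
with $\sigma\neq0$, where $U$ is smooth with bounded derivatives of every order $\geqslant2$. Then $V_j=\sigma\partial_{v_j}$, and
\[
B_j^1=\sigma(-\partial_{x_j}+\gamma\partial_{v_j}),\qquad
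B_j^2=-\sigma\,\partial_j\nabla U\cdot\partial_v+\gamma B_j^1.
\]
The coefficients of $B_j^0$, $B_j^1$ and $B_j^2$ do not depend on $v$, so these fields commute with every $V_i$. The next bracket is
\[
[V_i,B_j^3]=-\sigma^2\,\partial_i\partial_j\nabla U\cdot\partial_v.
\]
Since $x_t$ has full support for $t>0$, we have $k=3$ unless $U$ is a polynomial of degree at most two. The optimal strong order is therefore exactly $\frac72$. Theorem~\ref{th:scheme} attains it with four Gaussian vectors per step.

\smallskip\emph{Every index occurs.} Fix $k\geqslant0$ and take
\[
\rd x_0=\rd W^1,\qquad\rd x_\ell=x_{\ell-1}\,\rd t\quad(1\leqslant\ell\leqslant k),\qquad\rd z=x_k\circ\rd W^2.
\]
For $\ell\leqslant k$ we have $B_1^\ell=(-1)^\ell\partial_{x_\ell}$ and $B_2^\ell=x_{k-\ell}\,\partial_z$. All the brackets $[V_i,B_j^\ell]$ with $\ell<k$ vanish, while $[V_1,B_2^k]=\partial_z$. The index is $k$.

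\section{Concluding remarks}\label{sec:conclu}

For methods built from Wiener integrals, one family of Lie brackets fixes both the optimal strong order and the optimal constant, with or without drift. The exponential Lie series suggests why. Its terms with one noise letter have Gaussian coefficients, which a method can observe. The first term that it cannot observe has two noise letters and $k$ drift letters. That term has size $h^{k+1}$ on one step, and its fluctuations add up to $h^{k+1/2}$. Theorem~\ref{th:main} shows that global integrands and adaptivity can change the constant in this estimate, but never the exponent.

The results have three limits. First, the sharp constant refers to the number of observations; Theorem~\ref{th:scheme} attains the order, but not necessarily the constant, at linear arithmetic cost. Second, for vector observables outside the case $d=2$ with $k$ even, we know $\theta$ only through the limit \eqref{eq:theta}. Third, the barrier concerns linear observations of the path being approximated. It does not apply to algorithms whose random inputs are coupled to that path nonlinearly (Wiktorsson 2001; Davie 2014), or to exact sampling of the law of the solution (Blanchet, Jin and Liu 2026).

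A natural next problem is to allow observations of arbitrary multiple Wiener integrals of multiplicity at most $p$. We expect the barrier then to be set by the visible bracket of least weight with more than $p$ noise letters. We have not proved this. For $p\geqslant2$ the conditional law of the noise is no longer Gaussian, so Lemma~\ref{lem:chaos} would need a substitute.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\small
\item Agrachev, A. A. 2019 Spectrum of the second variation. \emph{Proc. Steklov Inst. Math.} \textbf{304}.
\item Baranzini, S. 2023 Operators arising as second variation of optimal control problems and their spectral asymptotics. \emph{J. Dyn. Control Syst.} \textbf{29}.
\item Beauchard, K. \& Marbach, F. 2018 Quadratic obstructions to small-time local controllability for scalar-input systems. \emph{J. Differential Equations} \textbf{264}.
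\item Blanchet, J., Jin, J. \& Liu, H. 2026 Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.
\item Carbery, A. \& Wright, J. 2001 Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mR^n$. \emph{Math. Res. Lett.} \textbf{8}.
\item Castell, F. \& Gaines, J. 1996 The ordinary differential equation approach to asymptotically efficient schemes for solution of stochastic differential equations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{32}.
\item Clark, J. M. C. \& Cameron, R. J. 1980 The maximum rate of convergence of discrete approximations for stochastic differential equations. In \emph{Stochastic differential systems}, Lecture Notes in Control and Information Sciences \textbf{25}. Springer.
\item Davie, A. M. 2014 KMT theory applied to approximations of SDE. In \emph{Stochastic analysis and applications 2014}. Springer.
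\item Dickinson, A. S. 2007 Optimal approximation of the second iterated integral of Brownian motion. \emph{Stoch. Anal. Appl.} \textbf{25}.
\item Ebrahimi-Fard, K., Lundervold, A., Malham, S. J. A., Munthe-Kaas, H. \& Wiese, A. 2012 Algebraic structure of stochastic expansions and efficient simulation. \emph{Proc. R. Soc. A} \textbf{468}. arXiv:1112.5571.
\item Foster, J., dos Reis, G. \& Strange, C. 2024 High order splitting methods for SDEs satisfying a commutativity condition. \emph{SIAM J. Numer. Anal.} \textbf{62}. arXiv:2210.17543.
\item Foster, J. \& Habermann, K. 2023 Brownian bridge expansions for L\'evy area approximations and particular values of the Riemann zeta function. \emph{Combin. Probab. Comput.} \textbf{32}.
\item Foster, J., Lyons, T. \& Oberhauser, H. 2020 An optimal polynomial approximation of Brownian motion. \emph{SIAM J. Numer. Anal.} \textbf{58}.
\item Foster, J., Lyons, T. \& Oberhauser, H. 2021 The shifted ODE method for underdamped Langevin MCMC. arXiv:2101.03446.
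\item Gaines, J. G. \& Lyons, T. J. 1997 Variable step size control in the numerical solution of stochastic differential equations. \emph{SIAM J. Appl. Math.} \textbf{57}.
\item Hofmann, N., M\"uller-Gronbach, T. \& Ritter, K. 2002 Linear vs.\ standard information for scalar stochastic differential equations. \emph{J. Complexity} \textbf{18}.
\item Houdr\'e, C. \& P\'erez-Abreu, V. 1995 Covariance identities and inequalities for functionals on Wiener and Poisson spaces. \emph{Ann. Probab.} \textbf{23}.
\item Jentzen, A., M\"uller-Gronbach, T. \& Yaroslavtseva, L. 2016 On stochastic differential equations with arbitrary slow convergence rates for strong approximation. \emph{Commun. Math. Sci.} \textbf{14}. arXiv:1506.02828.
\item Kloeden, P. E. \& Platen, E. 1999 \emph{Numerical solution of stochastic differential equations}. Springer.
\item Krener, A. J. 1977 The high order maximal principle and its application to singular extremals. \emph{SIAM J. Control Optim.} \textbf{15}.
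\item Kunita, H. 1990 \emph{Stochastic flows and stochastic differential equations}. Cambridge University Press.
\item Lord, G., Malham, S. J. A. \& Wiese, A. 2008 Efficient strong integrators for linear stochastic systems. \emph{SIAM J. Numer. Anal.} \textbf{46}. arXiv:0708.2850.
\item Malham, S. J. A. \& Wiese, A. 2009 Stochastic expansions and Hopf algebras. \emph{Proc. R. Soc. A} \textbf{465}. arXiv:0805.2340.
\item M\"uller-Gronbach, T. 2004 Optimal pointwise approximation of SDEs based on Brownian motion at discrete points. \emph{Ann. Appl. Probab.} \textbf{14}.
\item Newton, N. J. 1991 Asymptotically efficient Runge--Kutta methods for a class of It\^o and Stratonovich equations. \emph{SIAM J. Appl. Math.} \textbf{51}.
\item Nualart, D. 2006 \emph{The Malliavin calculus and related topics}, 2nd edn. Springer.
\item Traub, J. F., Wasilkowski, G. W. \& Wo\'zniakowski, H. 1988 \emph{Information-based complexity}. Academic Press.
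\item Wiktorsson, M. 2001 Joint characteristic function and simultaneous simulation of iterated It\^o integrals for multiple independent Brownian motions. \emph{Ann. Appl. Probab.} \textbf{11}.
\item Yaroslavtseva, L. 2017 On non-polynomial lower error bounds for adaptive strong approximation of SDEs. \emph{J. Complexity} \textbf{42}. arXiv:1609.08073.
\end{list}

\end{document}
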